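\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Met}{\mathcal R^{\infty}_{\ge 0}(\mathbb R^2)}

\begin{document}

\title[Nonnegatively curved planes and Hilbert space]
{\bf The homeomorphism type of the space of complete nonnegatively curved planes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belegradek and Hu proved that the complete metrics of nonnegative curvature
on the plane, with the $C^\infty$ topology, form a space homeomorphic to
$\ell^2$. On the way they determined which subharmonic functions give
complete conformal metrics. We give short proofs of both theorems.
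One application of the maximum principle replaces the fine theory of
subharmonic functions. The remark that the parabolic conformal structures
form a $G_\delta$ set then removes the need for the continuity theorem
for the Beltrami equation, and for any knowledge of the homeomorphism type of
the diffeomorphism group.
\end{abstract}
\maketitle

\section{Introduction}

Curvature bounds are rarely preserved by convex combinations of metrics, and
few spaces of metrics with a curvature bound have been identified up to
homeomorphism. Belegradek and Hu~\cite{BH} did this for the space $\Met$ of
smooth complete metrics of nonnegative curvature on the plane.
The purpose of this note is to simplify their proof.

All spaces of maps and metrics carry {\it the $C^\infty$ topology}, in which
convergence means locally uniform convergence of every derivative.
We identify $\R^2$ with $\C$, and write $g_0$ and $\Delta$ for the Euclidean
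metric and its Laplacian. A space is {\it Polish\,} if it is separable and
completely metrizable; this property passes to $G_\delta$ subsets.

By a theorem of Blanc and Fiala~\cite{BF}, which is reproved below, every metric
in $\Met$ is isometric to one of the form $e^{-2u}g_0$. The latter has
curvature $e^{2u}\Delta u$, so $u$ is subharmonic. Its growth is measured by
\[
M(r,u):=\max_{|z|=r}u(z)\qquad\text{and}\qquad
\alpha(u):=\limsup_{r\to\infty}\frac{M(r,u)}{\log r}.
\]
(The upper limit is a limit~\cite[Theorem 2.14]{HK}, but we do not use this.)
Here are the two main results of~\cite{BH}.

\begin{thm}\label{thm: complete}
For a smooth subharmonic function $u$ on $\R^2$, completeness of
$e^{-2u}g_0$ is equivalent to the inequality $\alpha(u)\le 1$.
\end{thm}

\begin{thm}\label{thm: main}
There is a homeomorphism of $\Met$ onto the separable Hilbert space $\ell^2$.
\end{thm}

Let $S_1$ be the set of smooth subharmonic $u$ with $\alpha(u)\le1$, and let
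$G$ be the group of orientation-preserving diffeomorphisms of $\C$ that fix
$0$ and $1$. From~\cite{BH} we keep the parametrization
\begin{equation}\label{form: Pi}
\Pi\colon S_1\times G\to\Met,\qquad \Pi(u,\varphi)=\varphi^*(e^{-2u}g_0),
\end{equation}
and the idea of exploiting the convexity of $S_1$. The original proof has
three substantial steps, and each is replaced.

\begin{enumerate}
\item
In~\cite{BH} Theorem~\ref{thm: complete} is derived from Huber's theorem on
paths of finite length~\cite{Hub} and Hayman's asymptotics of slowly growing
subharmonic functions~\cite{Hay}, with a further argument for $\alpha(u)=1$.
We instead compare the metric with a hyperbolic cusp. There are no cases, and
the same comparison gives the Blanc--Fiala theorem.

\item
Continuity of $\Pi^{-1}$ is obtained in~\cite{BH} from the theorem of Earle
and Schatz~\cite{ES} on the Beltrami equation, which must be localized because
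the dilatations are not bounded away from $1$. We observe that $G$ acts simply
transitively on the set $P$ of parabolic conformal structures, and that $P$ is
a $G_\delta$ subset of a Fr\'echet space $E$. Continuity then follows from the
Baire category theorem, with no estimates.

\item
To identify the factor $G$, Belegradek and Hu quote Yagasaki's theorem on
diffeomorphism groups of noncompact surfaces~\cite{Yag}. We only need the fact
that multiplication by a cutoff function maps $E$ into $P$.
\end{enumerate}

Apart from textbook material, such as the uniformization theorem and the
second variation formula, the proof quotes just two general facts about
$\ell^2$. Recall that a closed subset $F$ of a metric space $X$ is a
{\it $Z$-set\,} if every continuous map of the Hilbert cube into $X$ is a
uniform limit of continuous maps into $X\smallsetminus F$.
\begin{itemize}
\item
(Dobrowolski--Toru\'nczyk~\cite[Theorem 2]{DT}) If a closed convex set in a
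separable Fr\'echet space is not locally compact, then it is homeomorphic
to $\ell^2$.
\item
(Anderson~\cite{And}, see also~\cite[Theorem V.6.4]{BP}) If $X$ is homeomorphic
to $\ell^2$, then so is the complement of any countable union of $Z$-sets
in $X$.
\end{itemize}
The first fact is also used in~\cite{BH}, and so is the second for compact sets.

Banakh and Belegradek~\cite{BB} extended Theorem~\ref{thm: main} to H\"older
topologies and to other surfaces; for the plane they rely on the analysis
in~\cite{BH}. Ma and Qing~\cite{MQ} extended the growth bound in
Theorem~\ref{thm: complete} to higher dimensions by means of nonlinear
potential theory. We do not treat H\"older topologies, and we do not repeat
the connectedness applications given in~\cite[Section 5]{BH}.

The tools below are classical, and only their use in this problem appears to
be new. Lemma~\ref{lem: schwarz} is a version of the Schwarz lemma of Ahlfors
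and Yau~\cite{Ahl, Yau}, proved by Omori's perturbation method~\cite{Omo} with
a barrier in the manner of Calabi~\cite{Cal}. The closest use of it that we
know is by Giesen and Topping~\cite{GT}, who obtain hyperbolic lower barriers
for complete Ricci flows on the disk and on the plane.
Lemma~\ref{lem: effros} is a special case of a theorem of Effros~\cite{Eff}.
We include the standard category argument for it, cf.~\cite{Anc, vM}.

Section~\ref{sec: complete} contains the proof of Theorem~\ref{thm: complete}.
The set $P$ is studied in Section~\ref{sec: parabolic} and the map $\Pi$ in
Section~\ref{sec: unif}. Theorem~\ref{thm: main} follows in
Section~\ref{sec: negligible}.

\section{Complete metrics and the maximum principle}
\label{sec: complete}

We first recall Laplacian comparison. Let $g$ be a complete metric of curvature
$K\ge0$ on a connected surface, and let $\rho$ be the distance from a point $q$.
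Then near any point $p$ there is a smooth function $b\ge\rho^2$ such that
\begin{equation}\label{form: barrier}
b=\rho^2,\qquad |db|_g=2\rho,\qquad \Delta_g b\le 4\qquad\text{at the point }p.
\end{equation}
Indeed, let $\gamma\colon[0,1]\to$ (the surface) be a minimizing geodesic from
$q$ to $p$. Extend a short vector $v$ at $p$ to a parallel field $V$ along
$\gamma$, and let $b(\exp_pv)$ be the energy $\int_0^1|c'|^2dt$ of the path
$c(t)=\exp_{\gamma(t)}(tV(t))$. This path joins $q$ to $\exp_pv$, so
$b\ge\rho^2$, with equality at $p$. By the variation formulas, the first two
derivatives of $s\mapsto b(\exp_p sv)$ at $s=0$ are
\[
2\langle\gamma'(1),v\rangle\qquad\text{and}\qquad
2|v|^2-2\int_0^1t^2K\,|V\wedge\gamma'|^2dt\le 2|v|^2,
\]
which gives (\ref{form: barrier}).

\begin{lem}\label{lem: schwarz}
Let $u,w$ be smooth functions on a domain $\Omega\subset\C$. Suppose that
$g=e^{-2u}g_0$ is complete, $\Delta u\ge0$, and $e^{2w}\Delta w\le-1$ outside
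a compact set $C\subset\Omega$. Then $C$ is nonempty and $u-w$ is bounded above.
\end{lem}
\begin{proof}
Set $f:=e^{w-u}$. Since $\Delta_g=e^{2u}\Delta$, outside $C$ we have
\[
f\Delta_gf-|df|_g^2=f^2\Delta_g\log f=e^{2w}(\Delta w-\Delta u)\le-1.
\]
Fix any $q\in\Omega$, let $\rho$ be the $g$-distance from $q$, and choose
$\e>0$ with $4\e f(q)<1$. As $f>0$ and $g$ is complete, $f+\e\rho^2$ attains
its minimum at some point $p$, and this minimum is at most $f(q)$.
With $b$ as in (\ref{form: barrier}), the smooth function $f+\e b$ has a local
minimum at $p$. Hence at $p$ we have $|df|_g=2\e\rho$ and $\Delta_gf\ge-4\e$, so
\[
f\Delta_gf-|df|_g^2\ge-4\e(f+\e\rho^2)\ge-4\e f(q)>-1.
\]
Therefore $p\in C$, and $f(q)\ge f(p)\ge\min_Cf>0$.
This bound is independent of $q$.
\end{proof}

\begin{cor}[Blanc--Fiala]\label{cor: BF}
Every metric in $\Met$ is conformally diffeomorphic to $\C$.
\end{cor}
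\begin{proof}
Otherwise, by uniformization, it is isometric to a complete metric
$e^{-2u}g_0$ on the unit disk with $\Delta u\ge0$. The function
$w=\log\frac{1-|z|^2}{2}$ satisfies $e^{2w}\Delta w=-1$ on the whole disk,
so Lemma~\ref{lem: schwarz} with $C=\varnothing$ gives a contradiction.
\end{proof}

The next statement contains Theorem~\ref{thm: complete}.

\begin{thm}\label{thm: three}
For a smooth subharmonic function $u$ on $\C$ the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $e^{-2u}g_0$ is complete;
\item[\textup{(ii)}] $\alpha(u)\le1$;
\item[\textup{(iii)}] $u(z)\le M(1,u)+\log|z|$ whenever $|z|\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Choose a smooth function $w$ on $\C$ that equals
$\log|z|+\log\log|z|$ for $|z|\ge2$. In this region
$\Delta w=-(|z|\log|z|)^{-2}=-e^{-2w}$. By Lemma~\ref{lem: schwarz} the function
$u-w$ is bounded above, so $\alpha(u)\le1$.

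(ii)$\Rightarrow$(iii). For $a>1$ the function $u-a\log|z|$ is subharmonic away
from $0$ and tends to $-\infty$ as $|z|\to\infty$. By the maximum principle it is
at most $M(1,u)$ for $|z|\ge1$. Now let $a\to1$.

(iii)$\Rightarrow$(i). For $|z|\ge1$ we have $e^{-u(z)}\ge c/|z|$ with $c>0$,
so the distance from $0$ to $z$ is at least $c\log|z|$. Thus closed bounded
sets are compact.
\end{proof}

\begin{cor}\label{cor: convex}
The set $S_1$ is closed and convex in $C^\infty(\R^2)$.
\end{cor}
\begin{proof}
The conditions $\Delta u\ge0$ and (iii) are closed. The conditions $\Delta u\ge0$
and (ii) are convex, because $M(r,u)$ is a convex function of $u$.
\end{proof}

\section{Parabolic conformal structures}
\label{sec: parabolic}

Let $E$ be the separable Fr\'echet space of smooth maps from $\R^2$ to the
traceless symmetric $2\times2$ matrices. View a metric $g$ on $\R^2$ as a map
to the positive definite matrices, and let $[g]\in E$ be the traceless part of
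$\log g$. Then $[g]$ depends continuously on $g$, we have $[e^A]=A$ for
$A\in E$, and $[g]=[h]$ exactly when $g$ and $h$ are pointwise proportional.
Thus $E$ is the space of conformal structures on $\R^2$. Let $P$ consist of
the {\it parabolic\,} ones, that is, of those $A$ for which $(\R^2,e^A)$ is
conformally diffeomorphic to $\C$.

\begin{lem}\label{lem: Gdelta}
The set $P$ is a $G_\delta$ in $E$, and it contains every compactly supported
element of $E$.
\end{lem}
\begin{proof}
We use the classical capacity test. Set
\[
\operatorname{cap}(A):=\inf_f\int_{\R^2}\langle e^{-A}\nabla f,\nabla f\rangle\,dx\,dy,
\]
where $f$ runs over the compactly supported Lipschitz functions equal to $1$ on
the unit disk. For fixed $f$ the integral is continuous in $A$, so the sets
$\{\operatorname{cap}<1/n\}$ are open, and $\{\operatorname{cap}=0\}$ is a
$G_\delta$. Since $\det e^A=1$, the integral is the Dirichlet energy of $f$ in
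the metric $e^A$, which is a conformal invariant.

For $R>1$ let $f_R$ equal $1$ for $|z|\le R$, vanish for $|z|\ge R^2$, and equal
$2-\log|z|/\log R$ in between. Its Euclidean energy is $2\pi/\log R$, which
tends to $0$ as $R\to\infty$. Hence $\operatorname{cap}(A)=0$ if $A$ has compact
support. Pulling $f_R$ back by a conformal diffeomorphism onto $\C$ shows that
$\operatorname{cap}(A)=0$ for $A\in P$ as well.

If $A\notin P$, then uniformization identifies $(\R^2,e^A)$ conformally with the
unit disk. Each $f$ becomes a compactly supported function on the disk that
equals $1$ on a fixed nonempty open set, so $\operatorname{cap}(A)>0$ by the
Poincar\'e inequality $\int f^2\le\mathrm{const}\int|\nabla f|^2$.
Thus $P=\{\operatorname{cap}=0\}$, and both claims follow.
\end{proof}

\section{Uniformization: dependence of the map on the structure}
\label{sec: unif}

\begin{lem}[Effros]\label{lem: effros}
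Suppose that a Polish group $H$ acts on the right, continuously and simply
transitively, on a Polish space $Y$. Then for $y\in Y$ the map
$\pi\colon H\to Y$, $\pi(a)=ya$, is a homeomorphism.
\end{lem}
\begin{proof}
The map $\pi$ is a continuous bijection. For an open set $U\subset H$ let $U^*$
be the interior of the closure of $\pi(U)$. Note that $(Ua)^*=U^*a$.

(a) {\it We have $\pi(U)\subset U^*$.} Given $a\in U$, choose an open
neighborhood $W$ of the identity with $WW^{-1}a\subset U$. Countably many
translates of $\pi(W)$ cover $Y$, so $W^*$ is nonempty by Baire's theorem.
It therefore contains $\pi(b)$ for some $b\in W$, and
$\pi(a)\in W^*b^{-1}a\subset U^*$.

(b) {\it If $U^*$ meets $V^*$, then $U$ meets $V$.} The open set $U^*\cap V^*$
contains $\pi(x)$ for some $x\in U$. By (a), the hypothesis persists when $U$ is
replaced by any open ball about $x$. Shrink $U$ and $V$ alternately in this
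way, using a complete metric on $H$. We get balls $U_n\subset U$ and
$V_n\subset V$, with radii tending to $0$, such that
$\overline{U}_{n+1}\subset U_n$, $\overline{V}_{n+1}\subset V_n$, and $U_n^*$
meets $V_n^*$. They shrink to points $a\in U$ and $b\in V$. By continuity of
$\pi$, any closed neighborhoods of $\pi(a)$ and $\pi(b)$ contain $U_n^*$ and
$V_n^*$, respectively, for large $n$, and so they intersect. Hence
$\pi(a)=\pi(b)$, and $a=b$.

If $\pi(b)\in U^*$, then by (a) and (b) every open neighborhood of $b$ meets $U$.
Thus $\pi(U)\subset U^*\subset\pi(\overline U)$. Every neighborhood of a point
$a$ contains $\overline U$ for some open $U\ni a$, so its image is a
neighborhood of $\pi(a)$. Therefore $\pi$ is open.
\end{proof}

\begin{thm}\label{thm: product}
The map $\pi\colon G\to P$, $\pi(\varphi)=[\varphi^*g_0]$, and the map $\Pi$ of
\textup{(\ref{form: Pi})} are homeomorphisms. In particular, $\Met$ is
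homeomorphic to $S_1\times P$.
\end{thm}
\begin{proof}
Composition and inversion are continuous in the $C^\infty$ topology. So $G$ is a
topological group, and $\varphi\mapsto(\varphi,\varphi^{-1})$ identifies it with
the subset of $C^\infty(\R^2,\R^2)^2$ given by the closed conditions
\[
\varphi\circ\psi=\psi\circ\varphi=\mathrm{id},\qquad
\varphi(0)=0,\qquad\varphi(1)=1,\qquad\det d\varphi\ge0.
\]
Hence $G$ is Polish, and by Lemma~\ref{lem: Gdelta} so is $P$. The formula
$A\cdot\varphi:=[\varphi^*e^A]$ defines a continuous right action of $G$ on $P$,
and $\pi$ is the orbit map of $0=[g_0]$. The conformal automorphisms of $\C$ are
the maps $z\mapsto az+b$ and $z\mapsto a\bar z+b$ with $a\neq0$, so for each
$A\in P$ exactly one conformal diffeomorphism $(\R^2,e^A)\to\C$ lies in $G$.
Thus $\pi$ is bijective, and it is a homeomorphism by Lemma~\ref{lem: effros}.

The map $\Pi$ is continuous, and it takes values in $\Met$ by
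Theorem~\ref{thm: three}. Let $g\in\Met$. Then $[g]\in P$ by
Corollary~\ref{cor: BF}, so the equation $g=\varphi^*(e^{-2u}g_0)$ has a unique
solution with $\varphi\in G$ and $u\in C^\infty(\R^2)$, namely
\[
\varphi=\pi^{-1}([g]),\qquad u=-\tfrac14\log\det\big((\varphi^{-1})^*g\big).
\]
Here $u\in S_1$ by Theorem~\ref{thm: three}, and both formulas are continuous
in $g$.
\end{proof}

\section{Hyperbolic structures are negligible}
\label{sec: negligible}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Corollary~\ref{cor: convex} the set $X:=S_1\times E$ is closed and convex in
the separable Fr\'echet space $C^\infty(\R^2)\times E$. It is not locally
compact, since it contains the closed infinite dimensional linear subspace
$\{0\}\times E$. By the Dobrowolski--Toru\'nczyk theorem $X$ is homeomorphic
to $\ell^2$.

By Lemma~\ref{lem: Gdelta} the complement of $S_1\times P$ in $X$ is a countable
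union of closed sets $F_j$. Let $\chi_n$ be a compactly supported smooth
function equal to $1$ for $|z|\le n$. By the same lemma, the continuous maps
\[
T_n\colon X\to X,\qquad T_n(u,A):=(u,\chi_nA),
\]
take values in $S_1\times P$, and so they miss every $F_j$. Since $\chi_nA=A$ for
$|z|\le n$, they converge to the identity uniformly in the usual Fr\'echet
metric. Composing a map of the Hilbert cube with $T_n$ shows that each $F_j$ is
a $Z$-set. By Anderson's theorem $S_1\times P$ is homeomorphic to $\ell^2$,
and Theorem~\ref{thm: product} completes the proof.
\end{proof}

\begin{rmk}
With the factor $S_1$ omitted, this argument shows that $P$, and hence $G$, is
homeomorphic to $\ell^2$. So the case of Yagasaki's theorem that is an input
in~\cite{BH} is obtained here as a by-product.
\end{rmk}

\end{document}
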